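\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\def\w{\omega}
\def\p{\partial}
\def\cO{\mathcal O}
\DeclareMathOperator{\diag}{diag}

\title{Finite time blow-up for the forced hypodissipative Navier--Stokes equations by transport of stream functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C\'ordoba, Mart\'inez-Zoroa and Zheng that the 3D Navier--Stokes equations with dissipation $|\nabla|^\alpha$, $0\le\alpha<\frac{22-8\sqrt7}{9}$, and a force in $L^1_tC^{1,\epsilon}_x\cap L^\infty_tL^2_x$ have classical finite energy solutions that blow up in finite time. We keep their cascade of vortex layers, but each layer is the curl of a compactly supported stream function, transported by a Taylor polynomial of the previous layers. No analysis of the Biot--Savart law or of oscillatory integrals is needed. The proof covers the larger range $0\le\alpha<5-2\sqrt6$.
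\end{abstract}

\section{Introduction}
This paper concerns the forced fractional Navier--Stokes equations in $\mathbb R^3$,
\begin{equation}\label{fNS}
\p_tu+u\cdot\nabla u+\nabla P+\nu|\nabla|^\alpha u=f,\qquad \nabla\cdot u=0,
\end{equation}
for a velocity $u$ and a pressure $P$. Here $f$ is the force, $\nu\ge0$ is the viscosity, and $|\nabla|^\alpha$ has symbol $|\xi|^\alpha$. The case $\nu=0$ gives the Euler equations, the case $\alpha=2$ gives the classical Navier--Stokes equations, and the range $\alpha<2$ is called hypodissipative. The vorticity $\w=\nabla\times u$ obeys
\begin{equation}\label{vorticity}
\p_t\w+u\cdot\nabla\w-\w\cdot\nabla u+\nu|\nabla|^\alpha\w=\nabla\times f.
\end{equation}

For $\nu>0$ and $\alpha\ge\frac52$ the dissipation controls the stretching term $\w\cdot\nabla u$, and smooth solutions are global \cite{Li}. In the other direction, C\'ordoba, Mart\'inez-Zoroa and Zheng \cite[Theorem 1]{CMZ} proved blow-up for
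\[
0\le\alpha<\alpha_0=\tfrac{22-8\sqrt7}{9}=0.0926\ldots,
\]
with a force in the local existence class $L^1_tC^{1,\epsilon}_x\cap L^\infty_tL^2_x$ for some $\epsilon>0$. Our aim is a simple, self-contained proof of their theorem. Let
\[
s(\alpha)=\frac{1+\alpha}2-\sqrt{3\alpha},
\]
which is positive for $0\le\alpha<5-2\sqrt6=0.1010\ldots$. We prove the following slightly stronger statement.

\begin{thm}\label{thm}
Let $\nu\ge0$, $0\le\alpha<5-2\sqrt6$ and $0<\epsilon<s(\alpha)$. There are a divergence-free force
\[
f\in L^1([0,1];C^{1,\epsilon}(\mathbb R^3))\cap L^\infty([0,1];L^2(\mathbb R^3))
\]
and a solution $u$ of \eqref{fNS} that is smooth on $\mathbb R^3\times[0,1)$, continuous on $\mathbb R^3\times[0,1]$ and supported in $\{|x|\le1\}$, so that $u\in L^\infty_{t,x}\cap L^\infty_tL^2_x$, and that satisfies
\[
\lim_{t\to1}\int_0^t\|\nabla u(\cdot,t')\|_{L^\infty}\,dt'=\infty.
\]
\end{thm}

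\begin{rem}
The exponent $s(\alpha)$ is the one predicted by the heuristic computation in \cite[Section 1.2.4]{CMZ}. The proof given there reaches the exponent $(3\alpha+2-2\sqrt{14\alpha})/4$, which is smaller for $0<\alpha\le\alpha_0$ and vanishes at $\alpha_0$.
\end{rem}

\subsection{Previous results on finite time singularities}
The work closest to Theorem \ref{thm} falls into three groups.
\begin{itemize}
\item For the unforced Euler equations with $C^{1,\gamma}$ velocity, Elgindi \cite{E} constructed self-similar singularities. C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ0} later obtained singularities from infinitely many separated regions of vorticity.

\item C\'ordoba and Mart\'inez-Zoroa \cite{CM} introduced the cascade of vortex layers that we use, and proved blow-up for the Euler equations with a force bounded in $C^{1,\frac12-}\cap L^2$. The paper \cite{CMZ} adapts this cascade to \eqref{fNS}. The method has also been applied to the porous media equation \cite{CM2} and to the Boussinesq system \cite{CLM}. Recent introductions explain it for the De Gregorio model \cite{CFM} and for two-dimensional fluids \cite{La}.

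\item Several manuscripts of 2026 treat smooth forces, by much longer arguments. For the Euler equations, Alp\"oge and Buckmaster \cite{AB} obtain blow-up with a smooth force and OpenAI \cite{O1} with no force; see also \cite{ABC}. For $\alpha=2$, blow-up with a smooth force and unbounded velocity is presented in \cite{O2} and simplified by Lei and Ren \cite{LR}. A hypodissipative result of Alp\"oge and Buckmaster was announced in \cite{Bu}; we have not seen its proof.
\end{itemize}
No result of these papers is used below. Beyond calculus and basic Fourier analysis, we need only Gr\"onwall's inequality and the interior Schauder estimate for the Laplacian.

\subsection{Details about the proof}
\subsubsection{Strategy of the proof}
The mechanism is that of \cite{CM,CMZ}. The velocity is a sum of layers, switched on by the force at times that accumulate at $t=1$. Suppose that the sum $U$ of the layers already built is close to the saddle $A(x_1,-x_2,0)$ near the origin. We add a weak, localized copy of the cellular flow with stream function $\sin(k_2x_2)\sin(k_3x_3)$. The saddle changes $k_2$ and stretches the vorticity of the cells, which points along $e_1$, at the rate $A$. The cellular flow is a steady Euler flow for all $k_2$ and $k_3$, so its self-interaction comes only from the localization and from the nonlinear part of $U$. Near $t=1$ the new layer has a much stronger saddle $B(0,x_2,-x_3)$ at the origin. We then permute the coordinates and repeat.

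\subsubsection{Simplifications in the proof}
Most of \cite{CMZ} is devoted to three tasks, which we remove or shorten as follows.
\begin{itemize}
\item \emph{Recovering the velocity.} In \cite{CMZ} the vorticity is prescribed, and the velocity is found from near and far field expansions of the Biot--Savart integral. We prescribe the velocity $w$, as a multiple of $\nabla\times(\psi e_1)$. It is explicit and compactly supported, and the cancellation in the self-interaction is the identity $w\cdot\nabla\psi=0$.

\item \emph{Following the deformation.} In \cite{CMZ} the layer is carried by an approximation of $U$ with an explicit flow, and bounds for each component of that flow are part of the induction. We let $\psi$ be carried by a Taylor polynomial of $U$ of high degree and never compute the flow. One isotropic Gr\"onwall estimate suffices, and the induction hypothesis involves only derivatives of $U$. This also removes the error term that limits \cite{CMZ} to $\alpha<\alpha_0$.

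\item \emph{Approximating the dissipation.} A resolvent identity bounds $(|\nabla|^\alpha-k^\alpha)g$ by the local quantity $(\Delta+k^2)g$. This replaces the analysis of the singular integral.
\end{itemize}
These tools have precedents. Transport by Taylor polynomials of high degree is used in \cite{CM2}, and layers are defined by localized stream functions in \cite{CLM}. Waves with transported phases come from short wave stability theory \cite{FV,LH}. Writing them as curls, and smoothing the transporting field to avoid a loss of derivatives, is standard in convex integration \cite{BDIS}. The resolvent identity comes from Balakrishnan's formula \cite{Ba}; for the relation between the fractional and classical Helmholtz equations see \cite{GMW}.

\subsubsection{Choice of the parameters}
The following count, taken from \cite[Section 1.2.4]{CMZ}, motivates the definitions in Section \ref{flowmap}. Let the new layer have frequency $\lambda$, radius $\ell$ and vorticity $B=A^R$ at time $1$. The previous layer has frequency $\mu\approx\lambda^{1/R}$. We want the error in \eqref{vorticity} to have size about $\lambda^{-r}$ in $L^1_tL^\infty_x$, for some $r>\epsilon$.

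Stretching beats dissipation if $A=\lambda^\beta$ with $\beta>\alpha$. The layer is created with vorticity $\lambda^{-r}$, so it must be amplified by $K=B\lambda^r$. Its self-interaction has size $B^2/(\lambda\ell)$ for a time $1/A$, which leads to $\lambda\ell=KB/A$. Finally, its initial support, of diameter $K\ell$, must fit in one cell of the previous layer, that is, $\mu K\ell\ll1$. For the best choice of $R$ this last condition is $r<s(\beta)$.

\subsection{Outline of the paper}
Section \ref{flowmap} fixes the parameters and estimates the flow near a saddle. Section \ref{velocity} shows that the transported stream function behaves like an exact cellular one. Section \ref{construction} defines a layer, bounds the force it requires and sums the layers.

\section{Flow map estimates}\label{flowmap}
Fix $\nu,\alpha,\epsilon$ as in Theorem \ref{thm}. By continuity we can choose $\beta\in(\alpha,5-2\sqrt6)$ and $r$ with $\epsilon<r<s(\beta)$. Put $R=(3\beta)^{-1/2}>1$, and fix $\delta>0$ and an integer $N$ such that
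\begin{equation}\label{delta}
3\delta\le2(s(\beta)-r),\qquad R\delta<(R-1)\beta,\qquad \delta(N-3)\ge2.
\end{equation}
Fix also an even function $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

To a frequency $\lambda$ we attach the numbers
\[
A=\lambda^\beta,\qquad B=A^R,\qquad K=B\lambda^r,\qquad \ell=\frac{KB}{A\lambda},\qquad \mu=\lambda^{1/R+2\delta},\qquad T=1-\frac{\ln K}A.
\]
Since $1/R=3\beta R=\sqrt{3\beta}$, they satisfy
\begin{equation}\label{scales}
\mu K\ell=\lambda^{2\delta+2r-2s(\beta)}\le\lambda^{-\delta},\qquad K\le\lambda\ell,\qquad B^3\le\mu\le\ell^{-1}\le\lambda.
\end{equation}
The function $\kappa(t)=e^{A(1-t)}$ decreases from $K$ to $1$ on $[T,1]$.

Constants, including those implicit in $\lesssim$ and $\simeq$, may depend on the data fixed before $\lambda$ and on the number of derivatives taken. They never depend on $\lambda$, on $t$ or on the field $U$ below. We always assume that $\lambda$ exceeds a large constant depending only on the fixed data. Jacobian matrices carry the operator norm, and all other tensors the Euclidean norm.

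The next definition is the whole induction hypothesis.

\begin{dfn}
A smooth divergence-free field $U$ on $\mathbb R^3\times[0,1]$ with $U(-x,t)=-U(x,t)$ is a \textbf{$\lambda$-saddle} if, for $t\in[T,1]$, the matrix $M(t)=\nabla U(0,t)$ is diagonal and
\begin{equation}\label{saddle}
|M-\diag(A,-A,0)|\le A\lambda^{-\delta},\qquad
\sup_{|x|\le1/\mu}|\nabla^jU|\le A\lambda^{-\delta}\mu^{j-1}\quad(2\le j\le N).
\end{equation}
\end{dfn}

Until Section \ref{proof} we fix a $\lambda$-saddle $U$, write $M=\diag(m_1,m_2,m_3)$ and take $t\in[T,1]$. Errors of size $A\lambda^{-\delta}$ in a growth rate are harmless, because
\begin{equation}\label{short}
A\lambda^{-\delta}(1-T)=\lambda^{-\delta}\ln K\lesssim1.
\end{equation}
In particular the wave numbers
\[
k_i(t)=\lambda\exp\int_t^1m_i(t')\,dt'\quad(i=2,3),\qquad k=(k_2^2+k_3^2)^{1/2},
\]
satisfy $k_i'=-m_ik_i$, $k_2\simeq\lambda/\kappa$ and $k_3\simeq k\simeq\lambda$.

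Let $\tilde U(\cdot,t)$ be the Taylor polynomial of $U(\cdot,t)$ of degree $N-1$ at the origin, and set
\[
V=Mx+\chi(\mu|x|)(\tilde U-Mx),\qquad D_t=\p_t+V\cdot\nabla.
\]
We will not need $V$ to be divergence free. By \eqref{saddle}, $\tilde U-Mx$ is $A\lambda^{-\delta}\mu^{-1}$ times a polynomial in $\mu x$ with bounded coefficients. Since $U$ is odd, this polynomial has no terms of degree less than three. Hence, on all of $\mathbb R^3$ and for every $j\ge2$,
\begin{equation}\label{V}
|\nabla V|\le A+CA\lambda^{-\delta},\qquad
|\nabla V-M|\lesssim A\lambda^{-\delta}\mu^2|x|^2,\qquad
|\nabla^jV|\lesssim A\lambda^{-\delta}\mu^{j-1}.
\end{equation}
Thus $N$ derivatives of $U$ control all derivatives of $V$, and the induction will lose no derivatives.

Let $\phi(x,t)$ be the position at time $1$ of the trajectory of $V$ that passes through $x$ at time $t$. Then $D_t\phi=0$, $\phi(x,1)=x$, and $\phi$ is odd in $x$. The new layer will be supported in
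\[
S_t=\{x:|\phi(x,t)|\le\ell\}.
\]

\begin{lem}\label{flow}
For $t\in[T,1]$ the following hold.

(i) On $S_t$ we have $|x|\lesssim\kappa\ell$. In particular $\mu|x|\lesssim\lambda^{-\delta}\kappa/K$ and $\mu|x|<\frac12$ there.

(ii) $|\nabla^j\phi|\lesssim\mu^{j-1}\kappa^j$ for every $j\ge1$.

(iii) For $i=2,3$, the vector $\xi_i=\lambda\nabla\phi_i-k_ie_i$ vanishes at $x=0$, and $|\xi_i|\lesssim\lambda\kappa^2/K^2$ on $S_t$.
\end{lem}

\begin{proof}
Suppose that, for constants $c>0$ and $j\ge1$, a tensor $G$ satisfies
\[
|G|\le c\ \text{ at }t=1,\qquad |D_tG|\le j\|\nabla V\|_{L^\infty}|G|+CA\lambda^{-\delta}c\,\kappa^j
\]
along a trajectory of $V$. By \eqref{V}, $y=\kappa^{-j}|G|$ obeys $-y'\lesssim A\lambda^{-\delta}(y+c)$. Gr\"onwall's inequality and \eqref{short} then give $|G|\lesssim c\kappa^j$ along that trajectory. We use this three times.

(i) Take $G=x$, $j=1$ and $c=\ell$, noting that $D_tx=V$ and $V(0,t)=0$. The other two bounds follow from \eqref{scales}.

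(ii) Take $G=\nabla^j\phi_i$ and $c=\mu^{j-1}$, and argue by induction on $j$. Differentiating $D_t\phi_i=0$ gives
\[
|D_t\nabla^j\phi_i|\le j|\nabla V||\nabla^j\phi_i|+C\sum_{p=2}^j|\nabla^pV||\nabla^{j+1-p}\phi_i|.
\]
By \eqref{V} and the cases already proved, the sum is $\lesssim A\lambda^{-\delta}\mu^{j-1}\kappa^j$.

(iii) We have $\xi_i=0$ at $t=1$, and
\[
D_t\xi_i=-(\nabla V)^{\mathsf T}\xi_i-k_i(\nabla V-M)^{\mathsf T}e_i.
\]
The last term vanishes on the trajectory $x=0$, so $\xi_i(0,t)=0$. On $S_t$ that term is $\lesssim\lambda A\lambda^{-\delta}\kappa^2/K^2$, by \eqref{V} and (i). Take $G=\xi_i$, $j=2$ and $c=\lambda/K^2$.
\end{proof}

\section{Velocity estimates}\label{velocity}
For a positive function $c(t)$, we write $g=\cO(c)$ if
\[
|\nabla^jg(x,t)|\lesssim c(t)\lambda^j\qquad\text{for all }j\ge0,\ t\in[T,1],\ x\in S_t.
\]
Thus $\cO(c_1)\cO(c_2)=\cO(c_1c_2)$ and $\nabla\cO(c)=\cO(c\lambda)$. All relative errors will be measured by
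\[
\eta(t)=\frac{\kappa}{\lambda\ell}+\frac{\kappa^2}{K^2},
\]
which lies in $[\lambda^{-1},2]$ by \eqref{scales}. In this notation,
\begin{equation}\label{linear}
\nabla V=M+\cO(\eta A),\qquad \lambda\nabla\phi_i=k_ie_i+\cO(\eta\lambda)\quad(i=2,3).
\end{equation}
Indeed, the bounds with $j=0$ follow from \eqref{V} and Lemma \ref{flow} (i), (iii). Those with $j\ge1$ follow from \eqref{V} and Lemma \ref{flow} (ii), because $\mu\kappa\le\ell^{-1}\le\lambda$ gives $\mu^j\le\kappa(\mu\kappa)^j\le\eta\lambda^j$.

We define the stream function and the associated vorticity by
\begin{align*}
\psi&=\chi(|\phi|/\ell)\sin(\lambda\phi_2)\sin(\lambda\phi_3),\\
Q&=\nabla\times\nabla\times(\psi e_1)=\nabla\p_1\psi-(\Delta\psi)e_1.
\end{align*}
The function $\psi$ is smooth, even in $x$ and supported in $S_t$, and $D_t\psi=0$.

\begin{lem}\label{cell}
(i) $\psi=\cO(1)$, $\p_1\psi=\cO(\eta\lambda)$, and $\p_i^2\psi=-k_i^2\psi+\cO(\eta\lambda^2)$ for $i=2,3$. In particular $(\Delta+k^2)\psi=\cO(\eta\lambda^2)$.

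(ii) $Q=k^2\psi e_1+\cO(\eta\lambda^2)$ and $D_tQ=(k^2)'\psi e_1+\cO(\eta A\lambda^2)$.
\end{lem}

\begin{proof}
(i) By \eqref{linear} and the chain rule, $\sin(\lambda\phi_i)$ and $\cos(\lambda\phi_i)$ are $\cO(1)$ for $i=2,3$. Let $h=\chi(|\phi|/\ell)$. By Lemma \ref{flow} (ii) and $\mu\le\ell^{-1}$, the derivatives of order $j\ge1$ of $\phi/\ell$, and hence those of $h$, are $\lesssim(\kappa/\ell)^j\le(\eta\lambda)^j$. So $h=\cO(1)$ and $\nabla h=\cO(\eta\lambda)$.

Consider the product of $h$, a sine or cosine of $\lambda\phi_2$, and a sine or cosine of $\lambda\phi_3$. By the above and \eqref{linear}, up to an error $\cO(\eta\lambda)$ we may differentiate it as if $h$ were constant and $\lambda\nabla\phi_i$ were $k_ie_i$. Doing so once in $x_1$, or twice in $x_i$, proves (i).

(ii) The first formula follows from (i). For the second, \eqref{linear} shows that if $g=\cO(c)$ then
\[
D_t\p_ig=\p_iD_tg-\p_iV\cdot\nabla g=\p_iD_tg-m_i\p_ig+\cO(\eta A\lambda c).
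\]
We apply this to $g=\psi$ and then to $g=\p_j\psi$. Since $D_t\psi=0$, we obtain
\[
D_t\p_i\p_j\psi=-(m_i+m_j)\p_i\p_j\psi+\cO(\eta A\lambda^2).
\]
By (i), the right-hand side is $\cO(\eta A\lambda^2)$ when $j=1$. When $i=j\in\{2,3\}$ it equals $2m_ik_i^2\psi+\cO(\eta A\lambda^2)$, and $2m_ik_i^2=-(k_i^2)'$. Inserting these in the definition of $Q$ gives the formula.
\end{proof}

The next lemma reduces the dissipation to Lemma \ref{cell} (i).

\begin{lem}\label{dissipation}
For $0\le\alpha<2$, $k>0$ and $g\in C_c^\infty(\mathbb R^3)$,
\[
\big\||\nabla|^\alpha g-k^\alpha g\big\|_{L^\infty}\le k^{\alpha-2}\|(\Delta+k^2)g\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
We may assume $\alpha>0$. By scaling there is $c_\alpha>0$ such that $z^{\alpha/2}=c_\alpha\int_0^\infty\frac{z}{z+\sigma}\sigma^{\alpha/2-1}d\sigma$ for all $z\ge0$. Subtracting the cases $z=|\xi|^2$ and $z=k^2$ gives
\[
|\nabla|^\alpha g-k^\alpha g=-c_\alpha\int_0^\infty\sigma(\sigma-\Delta)^{-1}(\Delta+k^2)g\;\frac{\sigma^{\alpha/2-1}}{k^2+\sigma}\,d\sigma.
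\]
The operator $\sigma(\sigma-\Delta)^{-1}$ is convolution with the probability density $\sigma e^{-\sqrt\sigma|x|}/(4\pi|x|)$, so it does not increase the $L^\infty$ norm. Finally, $c_\alpha\int_0^\infty\frac{\sigma^{\alpha/2-1}}{k^2+\sigma}d\sigma=k^{\alpha-2}$ by the case $z=k^2$.
\end{proof}

\section{The construction}\label{construction}
We define the amplitude $a(t)$ and the time cut-off $\rho(t)$ of the new layer by
\begin{equation}\label{amplitude}
a'=(m_1-\nu k^\alpha)a,\qquad a(1)=2B,\qquad\rho=\chi(\kappa/K).
\end{equation}
Since $k^\alpha(1-T)\lesssim\lambda^{\alpha-\beta}\ln K\lesssim1$, it follows from \eqref{saddle} and \eqref{short} that $a\simeq B/\kappa$. The layer and its vorticity are
\[
w=b\,\nabla\times(\psi e_1)=b\,(0,\p_3\psi,-\p_2\psi),\qquad \w=\nabla\times w=bQ,\qquad\text{where }b(t)=\frac{\rho a}{k^2}.
\]
As $\rho$ vanishes near $t=T$, we can extend $w$ smoothly by zero to $t<T$. It is odd, divergence free and supported in $\{|x|\le1/\mu\}$.

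The quantities $\rho'$, $a'/a$ and $k_i'/k_i$ are all $\lesssim A$ in absolute value, so $|b|\lesssim a\lambda^{-2}$ and $|b'|\lesssim Aa\lambda^{-2}$. Lemma \ref{cell} therefore gives
\begin{equation}\label{layer}
\begin{aligned}
w&=\cO(a/\lambda),&\qquad \w&=\rho a\psi e_1+\cO(\eta a),\\
\p_1w&=\cO(\eta a),& D_t\w&=(\rho a)'\psi e_1+\cO(\eta Aa).
\end{aligned}
\end{equation}

\subsection{The induction}
\begin{lem}\label{induction}
In the rotated coordinates $(x_2,x_3,x_1)$, the field $U+w$ is a $\lambda^R$-saddle.
\end{lem}

\begin{proof}
Replacing $\lambda$ by $\lambda^R$ replaces $A$, $\mu$ and $T$ by $B$, $\mu^R$ and $T_+=1-RB^{-1}\ln K$. For large $\lambda$ we have $T_+>T$, and on $[T_+,1]$ we have $\kappa\le2$ and so $\rho=1$. Let $t\in[T_+,1]$.

By Lemma \ref{flow} (iii), $\psi=k_2k_3x_2x_3+o(|x|^2)$ as $x\to0$. Hence
\[
\nabla w(0,t)=\gamma(t)\diag(0,1,-1),\qquad\gamma=ak_2k_3/k^2.
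\]
Here $\gamma(1)=B$ and $|\gamma'|\lesssim AB$, so $|\gamma-B|\lesssim A\ln\lambda$. Also $|M|\lesssim A$. Thus $\nabla(U+w)(0,t)$ is diagonal and differs from $\diag(0,B,-B)$ by at most $CA\ln\lambda$. By the second condition in \eqref{delta}, this is at most $B\lambda^{-R\delta}$ for large $\lambda$.

For $2\le j\le N$ and $|x|\le\mu^{-R}$, we use \eqref{saddle}, \eqref{layer} and $\mu^R=\lambda^{1+2R\delta}$ to get
\[
|\nabla^j(U+w)|\lesssim A\mu^{j-1}+B\lambda^{j-1}\lesssim B\lambda^{j-1}\le\lambda^{-R\delta}\cdot B\lambda^{-R\delta}\mu^{R(j-1)}.
\]
The spare factor $\lambda^{-R\delta}$ absorbs the constant.
\end{proof}

\subsection{Estimating $w$}
\begin{lem}\label{size}
For all $t\in[0,1]$, $\|w\|_{L^\infty}+\|w\|_{H^1}+\|\p_tw\|_{L^2}\lesssim B^{-1}$.
\end{lem}

\begin{proof}
By \eqref{layer} and \eqref{scales}, $|w|\lesssim B/\lambda\le B^{-2}$ and $|\nabla w|\lesssim B$. From $D_t\nabla\psi=-(\nabla V)^{\mathsf T}\nabla\psi$ and the bounds for $b$ and $b'$ we get $|D_tw|\lesssim Aa/\lambda\lesssim B$. On the support of $w$ we have $|V|\lesssim A/\mu\le1$, so $|\p_tw|\lesssim B$ as well. That support has volume $\lesssim\mu^{-3}\le B^{-9}$, which gives the $L^2$ bounds.
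\end{proof}

\subsection{Estimating the force}
For a divergence-free field $v$, let $\mathcal F(v)=\nabla\times(\p_tv+v\cdot\nabla v+\nu|\nabla|^\alpha v)$. This is the left-hand side of \eqref{vorticity} for the velocity $v$. The cost of the new layer is $F=\mathcal F(U+w)-\mathcal F(U)$, which vanishes for $t\le T$.

\begin{lem}\label{force}
For $t\in[T,1]$, $\|F\|_{C^\epsilon}\lesssim A\lambda^{\epsilon-r}$. Consequently $\int_0^1\|F\|_{C^\epsilon}\,dt\lesssim\lambda^{\epsilon-r}\ln\lambda$.
\end{lem}

\begin{proof}
For any field $v$ put
\[
\mathcal I(v)=v\cdot\nabla\w-\w\cdot\nabla v+w\cdot\nabla(\nabla\times v)-(\nabla\times v)\cdot\nabla w.
\]
This is linear in $v$, so $F=F_1+F_2+F_3+F_4$ with
\begin{align*}
F_1&=\p_t\w+\mathcal I(V)+\nu k^\alpha\w,& F_2&=w\cdot\nabla\w-\w\cdot\nabla w,\\
F_3&=\mathcal I(U-V),& F_4&=\nu(|\nabla|^\alpha-k^\alpha)\w.
\end{align*}
The first three terms are supported in $S_t$. By interpolation it suffices to show that
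\begin{equation}\label{goal}
\|F_i\|_{L^\infty}+\lambda^{-1}\|\nabla F_i\|_{L^\infty}\lesssim A\lambda^{-r}\qquad(1\le i\le4).
\end{equation}
From $a\simeq B/\kappa$, $1\le\kappa\le K$, $B/K=\lambda^{-r}$ and $\lambda\ell=KB/A$ we get
\begin{equation}\label{eta}
\eta a\lesssim\frac B{\lambda\ell}+\frac BK\le2\lambda^{-r},\qquad
\eta a^2\lesssim\frac{B^2}{\lambda\ell}+\frac{B^2}{K^2}\le2A\lambda^{-r}.
\end{equation}

\emph{The interaction with the outer layers.} Since $M$ is diagonal, \eqref{linear} gives $\nabla\times V=\cO(\eta A)$. So the last two terms of $\mathcal I(V)$ are $\cO(\eta Aa)$. By \eqref{linear} and \eqref{layer}, $\w\cdot\nabla V=m_1\rho a\psi e_1+\cO(\eta Aa)$. Hence, by \eqref{layer} and \eqref{amplitude},
\[
F_1=\big((\rho a)'-m_1\rho a+\nu k^\alpha\rho a\big)\psi e_1+\cO(\eta Aa)=\rho'a\psi e_1+\cO(\eta Aa).
\]
When $\rho'\ne0$ we have $\kappa\ge K/2$, so $|\rho'a|\lesssim AB/K=A\lambda^{-r}$. With \eqref{eta}, this gives $F_1=\cO(A\lambda^{-r})$.

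\emph{The self-interaction.} We insert the formula for $\w$ from \eqref{layer}:
\[
F_2=\rho a\big((w\cdot\nabla\psi)e_1-\psi\,\p_1w\big)+\cO(\eta a^2).
\]
Since $w\cdot\nabla\psi=0$ and $\p_1w=\cO(\eta a)$, we get $F_2=\cO(\eta a^2)=\cO(A\lambda^{-r})$.

\emph{The Taylor remainder.} By Lemma \ref{flow} (i), $V=\tilde U$ near $S_t$, and $\mu|x|\lesssim\lambda^{-\delta}$ on $S_t$. Taylor's theorem, \eqref{saddle} and the last condition in \eqref{delta} give, on $S_t$,
\[
|\nabla^j(U-V)|\lesssim A\mu^{j-1}(\mu|x|)^{N-j}\lesssim A\lambda^{j-2}\qquad(0\le j\le3).
\]
As $w=\cO(a/\lambda)$, the left-hand side of \eqref{goal} for $F_3$ is $\lesssim Aa/\lambda\le A\eta a\lesssim A\lambda^{-r}$.

\emph{The dissipation.} By Lemma \ref{cell} (i),
\[
(\Delta+k^2)\w=b\,\nabla\times\nabla\times\big((\Delta+k^2)\psi\,e_1\big)=\cO(\eta a\lambda^2),
\]
and this field vanishes outside $S_t$. We apply Lemma \ref{dissipation} to the components of $\w$ and $\nabla\w$. The left-hand side of \eqref{goal} for $F_4$ is then $\lesssim\lambda^\alpha\eta a\lesssim A\lambda^{-r}$.
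\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{proof}
Take $\lambda_1$ large, let $\lambda_{n+1}=\lambda_n^R$, and let $A_n,B_n,K_n,T_n$ be the numbers attached to $\lambda_n$. Then $T_1>0$ and
\begin{equation}\label{times}
1-T_{n+1}=\frac{RA_n}{B_n}(1-T_n)\le\frac{1-T_n}2.
\end{equation}
The time-independent field $w_0=A_1\nabla\times(\chi(|x|)x_1x_2e_3)$ is odd and equals $A_1(x_1,-x_2,0)$ for $|x|\le\frac12$, so it is a $\lambda_1$-saddle. Suppose that $U_n=w_0+\dots+w_{n-1}$ is a $\lambda_n$-saddle after a cyclic permutation of the coordinates, and let $w_n$ be the layer built from it in those coordinates. By Lemma \ref{induction} this defines $w_n$ for every $n\ge1$. The equations are invariant under rotations, so Lemmas \ref{size} and \ref{force} apply at each step, with constants independent of $n$. Set
\[
u=\sum_{n=0}^\infty w_n.
\]
For $t\le T_n$ we have $u=U_n$. Hence $u$ is smooth and divergence free on $\mathbb R^3\times[0,1)$, and it is supported in $\{|x|\le1\}$. By Lemma \ref{size} the series converges uniformly on $\mathbb R^3\times[0,1]$, and
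\begin{equation}\label{energy}
\sup_{t<1}\big(\|u\|_{L^\infty}+\|u\|_{H^1}+\|\p_tu\|_{L^2}\big)<\infty.
\end{equation}

For $t<1$ let
\[
g=\p_tu+u\cdot\nabla u+\nu|\nabla|^\alpha u,\qquad P=(-\Delta)^{-1}\nabla\cdot(u\cdot\nabla u),\qquad f=g+\nabla P.
\]
Then \eqref{fNS} holds, and $f$ is the orthogonal projection of $g$ onto the divergence-free fields in $L^2$. By \eqref{energy} and $\alpha\le1$, we have $g\in L^\infty_tL^2_x$, and therefore $f\in L^\infty_tL^2_x$.

Next,
\[
\nabla\times f=\mathcal F(u)=\mathcal F(w_0)+\sum_{n\ge1}\big(\mathcal F(U_{n+1})-\mathcal F(U_n)\big).
\]
The first term is independent of time and is bounded with all its derivatives, since $w_0\in C_c^\infty$. The series converges in $L^1_tC^\epsilon_x$ by Lemma \ref{force}, because $\sum_n\lambda_n^{\epsilon-r}\ln\lambda_n<\infty$. Since $-\Delta f=\nabla\times(\nabla\times f)$, the interior estimates for the Laplacian \cite[Theorems 8.17 and 8.32]{GT} give
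\[
\|f\|_{C^{1,\epsilon}(\{|x-x_0|<1\})}\lesssim\|f\|_{L^2(\{|x-x_0|<2\})}+\|\nabla\times f\|_{C^\epsilon(\{|x-x_0|<2\})}
\]
uniformly in $x_0\in\mathbb R^3$. Hence $f\in L^1_tC^{1,\epsilon}_x$.

Finally, on $[T_n,T_{n+1}]$ we have $u=U_n+w_n$. In the coordinates of step $n$ the first component of $w_n$ vanishes, so $\p_1u_1(0,t)\ge A_n/2$ by \eqref{saddle}. With \eqref{times},
\[
\int_{T_n}^{T_{n+1}}\|\nabla u\|_{L^\infty}\,dt\ge\frac{A_n(1-T_n)}4=\frac{\ln K_n}4\longrightarrow\infty.
\]
This proves Theorem \ref{thm}. \qed

\begin{rem}
If $\epsilon<s(\alpha)-\alpha$, we can choose $\beta$ and $r$ with $\epsilon+\beta<r<s(\beta)$. The first bound in Lemma \ref{force} is then summable over the layers, so $f\in L^\infty_tC^{1,\epsilon}_x$. For $\nu=\alpha=0$ this allows every $\epsilon<\frac12$, which recovers the main theorem of \cite{CM}.
\end{rem}

\end{document}
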